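# The Access Cost of Generalized Convertible LRCs in the Split and General Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Code conversion lets a storage system change its erasure code without re-encoding all of its data. For locally repairable codes (LRCs), bounds on the access cost have so far concerned merging, and Shi, Fang and Gao asked for lower bounds and matching constructions for splitting. We treat arbitrary numbers of initial and final codes. For LRCs with disjoint repair groups and a common local distance $\delta$, we determine the entire trade-off between read cost and write cost by explicit linear programs. The localities and minimum distances are arbitrary, and the error is an additive term that stays bounded as the dimensions grow with the distances and global redundancies fixed. For optimal $(r,\delta)$-LRCs with $r\mid k$, we determine exactly the least read cost of a write-optimal conversion. When the minimum distance is preserved, we find the exact access cost of unrestricted conversions and attain it over fields of linear size. All lower bounds hold for nonlinear codes and nonlinear conversions. Two basic facts about MDS codes turn out to fail for LRCs: a split into any fixed number of parts can read only $k/r+O(1)$ symbols, and every write-optimal split can cost $\Omega(k)$ more than the optimum.

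## I. Introduction

A distributed storage system protects data by spreading the symbols of an erasure code over many devices. The best code parameters depend on failure rates, which change as devices age, and following these changes saves much storage [1]. Re-encoding everything at each change is expensive. Maturana and Rashmi [2] therefore introduced convertible codes, in which $t_1$ initial codewords become $t_2$ final codewords while most symbols stay in place. The access cost is the number of symbols read plus the number written. The case $t_2=1$ is the merge regime, the case $t_1=1$ is the split regime, and arbitrary $(t_1,t_2)$ form the general regime. Large systems often use locally repairable codes rather than MDS codes [3], and this paper studies the cost of converting them.

### A. Related work

For linear MDS codes, the access cost is known in every regime [2], [4]. Two features of the answer, both from [4, Section III], matter here. Splitting a codeword of dimension $k$ into $t$ equal parts reads at least $(1-1/t)k$ symbols, however large the initial redundancy is. Moreover, every access-optimal split is *stable*, meaning that it writes as few symbols as possible. Ge, Cai and Tang [5] allowed the codes involved to differ from one another, and we use their generalized model.

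For LRCs, Kong [6], Shi, Fang and Gao [7], and Ge, Cai and Tang [8] proved lower bounds and gave optimal constructions in the merge regime. Recent bounds for general linear and nonlinear codes [9], [10] also concern merging. The paper [7] closes with the problem of bounding and attaining the access cost of splitting an $(r,\delta)$-LRC. We know of no earlier solution.

Splitting has been studied under the bandwidth metric, where each symbol is a vector that may be downloaded in part. See [11]–[13] for MDS codes and [14], [15] for codes with information locality. These works treat stable conversions and do not determine the access cost. We do borrow an idea from them. A repair group can be read in part, like a vector symbol, and our Theorem III.1 is an analogue of the inequalities in [12], [13].

### B. Main Contributions and Comparison

Our results hold for all $t_1$ and $t_2$, but our subject is the case $t_2\ge2$.

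- First, we determine the achievable pairs of read and write costs for LRCs with disjoint repair groups, up to an additive term $O(\Delta)$ (Theorem V.1). Here $\Delta$ is the sum of the minimum distances, the global redundancies and the numbers of symbols outside repair groups. The theorem covers all-symbol and information locality, optimal and non-optimal codes, and changes of locality. It is asymptotically exact whenever $\Delta=o(k)$.
- Second, for optimal $(r,\delta)$-LRCs with $r\mid k$, we determine the exact read cost of write-optimal conversions, for arbitrary initial and final distances (Theorem IV.2).
- Third, when all these distances are equal, we determine the exact access cost with no stability assumption, and attain it by explicit codes over fields of linear size (Theorem VI.1).
- Finally, we show that both MDS features above fail for optimal LRCs. With enough initial redundancy, splitting into any fixed number of equal parts costs $k/r+O(1)$ (Corollary V.2). There are also parameters for which the optimal cost is $3k/4+O(1)$, while every stable split costs at least $13k/16-O(1)$ (Example V.1).

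**Table I. Results on the access cost**

| Codes | Regime | Result | Reference |
|---|---|---|---|
| Linear MDS codes | General | Exact | [2], [4] |
| Linear LRCs | Merge | Lower bounds, tight for some families | [6]–[8] |
| LRCs with disjoint groups | General | Read–write trade-off within $O(\Delta)$ | Theorem V.1 |
| Optimal LRCs, $r\mid k$ | General | Exact for write-optimal conversions | Theorem IV.2 |
| Optimal LRCs, $r\mid k$, equal distances | General | Exact, with linear field size | Theorem VI.1 |

### C. Organization of the Paper

Section II fixes the model. Section III proves the lower bounds. Section IV gives a general construction and settles write-optimal conversions. Section V determines the read–write trade-off, and Section VI treats equal distances. Section VII lists what remains open.

## II. Preliminaries

### A. Locally Repairable Codes

Write $[t]=\{1,\dots,t\}$ and $x^+=\max\{x,0\}$. An integer $\delta\ge2$ is fixed throughout. A code of dimension $k\ge1$ over an alphabet of size $q$ is a set of $q^k$ words. It need not be linear.

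**Definition II.1** ([16], [17]). A code has *$(r,\delta)$-locality* if every coordinate lies in a *recovery set*, that is, a set of at most $m=r+\delta-1$ coordinates on which the code has minimum distance at least $\delta$. Such a code of length $n$, dimension $k$ and distance $d$ satisfies
$$d\le n-k+1-(\lceil k/r\rceil-1)(\delta-1),$$
and it is *optimal* if equality holds.

**Definition II.2.** A code has *type* $(r,g,e,k,d)$, where $d\ge\delta$, if it has dimension $k$ and distance at least $d$, and its coordinates consist of $g$ disjoint recovery sets of size $m=r+\delta-1$ together with $e$ further coordinates. We call these the *groups* and the *ungrouped* coordinates. The *global redundancy* is $h=gr+e-k$.

Tamo–Barg codes [18] have $e=0$, and the codes of [3] have $e=h$. Any $r$ symbols of a group determine the whole group. The *excess* of a coordinate set $E$ is
$$\operatorname{ex}(E)=\sum_G(|E\cap G|-\delta+1)^++\#\{\text{ungrouped coordinates in }E\},$$
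where $G$ runs over the groups. We call $E$ *correctable* if every codeword is determined by its symbols outside $E$.

**Lemma II.1.** *A correctable set has excess at most $h$.*

*Proof.* In each group keep $\min\{r,|G\setminus E|\}$ symbols outside $E$, and keep all ungrouped symbols outside $E$. These $k+h-\operatorname{ex}(E)$ symbols determine the codeword. ∎

A type is *feasible* if every set of at most $d-1$ coordinates has excess at most $h$. By Lemma II.1, the type of any code is feasible. We consider only feasible types.

For a coordinate set $X$, let $H(X)$ be the entropy, in base $q$, of the restriction of a uniformly random codeword to $X$. The next lemma is a form of the known structure theorem for optimal LRCs [16], [17], [19]. We prove the version that we need.

**Lemma II.2.** *Let $\mathcal C$ be an optimal $(r,\delta)$-LRC of dimension $k=ar$, where $a\ge2$ is an integer.*

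*(i) If $H(X)<k$, then $|X|\le\frac mrH(X)$. If equality holds, every recovery set that meets $X$ lies in $X$.*

*(ii) The recovery sets have size $m$ and entropy $r$, and they partition the coordinates. Hence $\mathcal C$ has type $(r,a+\ell,0,ar,\ell m+\delta)$ for some integer $\ell\ge0$, and $h=\ell r$.*

*Proof.* For a recovery set $S$, put $z=(|S\setminus X|-\delta+1)^+\le r$. Then $H(X\cup S)\le H(X)+z$. We claim that for integers $0\le s\le k-1$,
$$H(X)<s+1\quad\Longrightarrow\quad |X|\le s+(\delta-1)\lfloor s/r\rfloor.\tag{1}$$
Take a counterexample $(X,s)$ with $|X|$ largest. Since $H(X)<k$, we have $|X|\le n-d=k-1+(a-1)(\delta-1)$, so $s<k-1$. Choose a recovery set $S\not\subseteq X$. If $s+z\le k-1$, then $(X\cup S,s+z)$ is a larger counterexample. Otherwise $\lfloor s/r\rfloor=\lfloor(s+1)/r\rfloor=a-1$, and adding one coordinate to $X$ and $1$ to $s$ gives a larger counterexample. This proves (1).

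Taking $s=\lfloor H(X)\rfloor$ gives the inequality in (i). Equality forces $H(X)=ur$ and $|X|=um$ for an integer $u<a$. If $S$ meets $X$, then $z\le r-1$, and (1) with $s=ur+z$ gives $|S\setminus X|\le z$. Hence $S\subseteq X$.

For (ii), a nonempty recovery set $S$ satisfies $H(S)\le(|S|-\delta+1)^+\le r<k$. Together with (i), this forces $|S|=m$ and $H(S)=r$. By the equality case of (i), distinct recovery sets are disjoint. The remaining parameters follow from optimality. ∎

We say that such a code has *parameters* $(a,\ell)$. Its type is feasible for every $\ell$. Indeed, if $p$ groups contribute to the excess of $\ell m+\delta-1$ coordinates, then this excess is at most $\min\{pr,\ \ell m-(p-1)(\delta-1)\}\le\ell r$.

### B. Generalized Convertible Codes

Unprimed letters with index $i$ refer to initial codes, and primed letters with index $j$ refer to final codes. The locality of a group $G$ is written $r_G$.

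**Definition II.3** (cf. [2], [5], [7]). A *$(t_1,t_2)$ generalized convertible code* consists of:

- initial codes $\mathcal C_1,\dots,\mathcal C_{t_1}$ and final codes $\mathcal C'_1,\dots,\mathcal C'_{t_2}$ with $\sum_ik_i=\sum_jk'_j=k$;
- a bijection $\phi:\prod_i\mathcal C_i\to\prod_j\mathcal C'_j$;
- a one-to-one identification of some initial coordinates with some final coordinates, on which $\phi$ preserves values; these form the set $\mathcal U$ of *unchanged* symbols;
- sets $\mathcal R_i$ of *read* coordinates of $\mathcal C_i$, such that the final symbols outside $\mathcal U$, called *written*, are functions of the read symbols.

The read, write and total access costs are
$$\rho_r=\sum_i|\mathcal R_i|,\qquad\rho_w=\sum_jn'_j-|\mathcal U|,\qquad\rho=\rho_r+\rho_w.$$

An unchanged symbol may also be read. Let $\mathcal U_{ij}$ be the set of unchanged symbols shared by $\mathcal C_i$ and $\mathcal C'_j$. A conversion is *write-optimal*, or stable, if it minimizes $\rho_w$ for the given types. Let $N$ be the total length of all the codes, and let $D$ be the largest of the numbers $d_i,d'_j$.

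Our exact results concern the following situation.

**Definition II.4.** In the *optimal setting*, all codes are optimal $(r,\delta)$-LRCs with the same $r$. Their parameters $(a_i,\ell_i)$ and $(a'_j,\ell'_j)$ satisfy $a_i,a'_j\ge2$, $\ell_i,\ell'_j\ge1$ and $a_i\ne a'_j$ for all $i,j$. A *plan* is a nonnegative integer matrix $(a_{ij})$ with row sums $a_i$ and column sums $a'_j$.

The condition $a_i\ne a'_j$ corresponds to the usual assumption that the dimension changes. It holds automatically for splits.

### C. Subspaces in General Position

The following greedy argument is standard in code construction; see, for example, [20].

**Lemma II.3.** *Let $K\subseteq L$ be finite-dimensional spaces over $\mathbb F_q$, let $0\le c\le\dim L-\dim K$, and let $\mathcal W$ be a family of at most $q$ subspaces of $L$. There is a space $C$ with $K\subseteq C\subseteq L$ and codimension $c$ in $L$ such that*
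$$\dim(C\cap W)=\max\{\dim(K\cap W),\ \dim W-c\}\qquad\text{for all }W\in\mathcal W.$$

*Proof.* Enlarge $K$ one vector at a time. If $C_0$ is the current space, choose the new vector outside $C_0$ and outside every proper subspace of the form $C_0+W$. This is possible because $L$ is not a union of $q$ proper subspaces. The intersection with $W$ does not grow while $C_0+W\ne L$. At the end, therefore, either $C\cap W=K\cap W$ or $C+W=L$. ∎

## III. Lower Bounds on the Access Cost

The bounds rest on one observation. Written symbols do not depend on unread symbols, so erasures among unread symbols can be corrected by the final codes. Lemma II.1 charges all these corrections to the global redundancy of the initial code.

For a group $G$ of $\mathcal C_i$, put $b_G=(r_i-|G\cap\mathcal R_i|)^+$. If $b_G>0$, we call the unread part $G\setminus\mathcal R_i$ a *unit* of *dimension* $b_G$. It has $b_G+\delta-1$ symbols. Summing over all initial groups gives
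$$\rho_r\ge\sum_G(r_G-b_G).\tag{2}$$
For a family $\mathcal S$ of units, let $f(\mathcal S,d)$ be the largest excess of a set of at most $d-1$ of their symbols. Explicitly,
$$f(\mathcal S,d)=\max\Big\{\sum_Gv_G:\ v_G\in\{0,\dots,b_G\},\ \sum_{v_G>0}(v_G+\delta-1)\le d-1\Big\},$$
where $G$ runs over the groups of the units in $\mathcal S$. Let $\mathcal S_{ij}$ be the family of units contained in $\mathcal U_{ij}$. Let $\mathcal S_{i0}$ be the family of units of $\mathcal C_i$ with no unchanged symbol.

**Theorem III.1.** *For every $i\in[t_1]$ and every $J\subseteq[t_2]$,*
$$f\Big(\mathcal S_{i0}\cup\bigcup_{j\in J}\mathcal S_{ij},\ d_i\Big)+\sum_{j\in[t_2]\setminus J}f(\mathcal S_{ij},d'_j)\le h_i.\tag{3}$$

*Proof.* Choose a set $E_0$ attaining the first term and sets $E_j$, for $j\notin J$, attaining the others. These sets involve different groups, so the excess of their union $E$ is the left side of (3).

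Fix the other initial codewords, and suppose that the $i$-th is known outside $E$. No symbol of $E$ is read, so all written symbols are known. For $j\notin J$, the $j$-th final codeword is then known outside $E_j$, and $|E_j|<d'_j$, so we recover $E_j$. Only $E_0$ remains, and $|E_0|<d_i$. Thus $E$ is correctable in $\mathcal C_i$, and Lemma II.1 applies. ∎

The next bound also accounts for units that are scattered over several final codewords.

**Theorem III.2.** *Let $\mathcal C_i$ have any type, and let the final codes be arbitrary codes with distances $d'_j>\delta$. Then*
$$|\mathcal R_i|\ge k_i-h_i\max_j\Big(\frac{|\mathcal U_{ij}|}{d'_j-\delta}-1\Big)^+.$$

*Proof.* Fix the other initial codewords. In this proof, regard each ungrouped coordinate as a group $G$ with $r_G=1$. Put $\nu(Y)=\sum_G\min\{r_G,|Y\cap G|\}$, so that $\nu(Y)\le k_i+h_i$. Define
$$Y_0=\mathcal R_i,\qquad Y_j=Y_{j-1}\cup\mathcal U_{ij},\qquad w_j=\nu(Y_j)-\nu(Y_{j-1}).$$
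Let $\theta_j=\min\{1,(d'_j-\delta)/|\mathcal U_{ij}|\}$, with $\theta_j=1$ if $\mathcal U_{ij}$ is empty.

We first find $E_j\subseteq Y_j\setminus Y_{j-1}$ with $|E_j|<d'_j$ and
$$c_j:=\nu(Y_j)-\nu(Y_j\setminus E_j)\ge\theta_jw_j.$$
Consider the groups $G$ whose contribution $w_G$ to $w_j$ is positive, and put $A_G=(Y_j\setminus Y_{j-1})\cap G$. Then $|A_G|-w_G\le\delta-1$, and deleting $x$ symbols of $A_G$ lowers $\nu$ by $(x-|A_G|+w_G)^+$. Give each symbol of $A_G$ the weight $w_G/|A_G|$, and list the sets $A_G$ in order of decreasing weight. The list has at most $|\mathcal U_{ij}|$ symbols and total weight $w_j$.

Take the first $d'_j-\delta$ symbols, or all of them if there are fewer. Their weight is at least $\theta_jw_j$. If they include only $x<|A_G|$ symbols of the last set reached, take $\delta-1$ more from that set, or all that remain. The decrease in that group is then at least $\min\{x,w_G\}\ge xw_G/|A_G|$. This gives $E_j$.

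Given the values on $Y_{j-1}$, a further $w_j-c_j$ symbols determine the values on $Y_j\setminus E_j$. The $j$-th final codeword is then known outside $E_j$, so the values on $Y_j$ follow. The values on $Y_{t_2}$ determine all final codewords, and hence the initial one. Therefore
$$k_i\le\nu(\mathcal R_i)+\sum_j(w_j-c_j)\le k_i+h_i-\sum_jc_j.$$
Thus $\sum_jc_j\le h_i$, and
$$k_i-|\mathcal R_i|\le\sum_j(w_j-c_j)\le\sum_jc_j(\theta_j^{-1}-1)\le h_i\max_j(\theta_j^{-1}-1).\qquad∎$$

We now bound the write cost. Entropies refer to the uniform distribution on $\prod_i\mathcal C_i$, which $\phi$ maps to the uniform distribution on $\prod_j\mathcal C'_j$.

**Theorem III.3.** *In the optimal setting, put $a_{ij}=H(\mathcal U_{ij})/r$. Then*
$$\sum_ja_{ij}\le a_i,\qquad\sum_ia_{ij}\le a'_j,\qquad|\mathcal U_{ij}|\le ma_{ij}.$$
*Consequently $\rho_w\ge m\sum_j\ell'_j$. If equality holds, then $(a_{ij})$ is a plan and each $\mathcal U_{ij}$ is a union of $a_{ij}$ groups of $\mathcal C_i$.*

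*Proof.* For fixed $i$, the sets $\mathcal U_{ij}$ lie in independent final codewords and in a single initial codeword. Hence $\sum_jH(\mathcal U_{ij})\le k_i$. The column bound is symmetric.

Since $H(\mathcal U_{ij})\le\min\{k_i,k'_j\}<\max\{k_i,k'_j\}$, Lemma II.2(i) applies in the code of larger dimension and gives $|\mathcal U_{ij}|\le ma_{ij}$. So $|\mathcal U|\le m\sum_ja'_j$, which is the bound on $\rho_w$.

In the case of equality, all the inequalities above are tight, and $\mathcal U_{ij}$ is a union of groups of the larger code. If that code is $\mathcal C'_j$, each of these groups is a set of $m$ symbols of $\mathcal C_i$ with entropy $r<k_i$. By Lemma II.2 it is also a group of $\mathcal C_i$. ∎

## IV. Construction of Write-Optimal Generalized Convertible Codes

We show that the inequalities (3) are sufficient whenever the unchanged symbols are compatible with the groups.

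**Definition IV.1.** Fix the types of all codes. A *layout* consists of the following choices.

1. In each code, a set of *data groups* whose localities sum to at most the dimension of that code.
2. An identification $\mathcal U$ of some coordinates of initial data groups with some coordinates of final data groups. Each data group $G$ either is *inherited*, meaning that it is identified with a whole data group on the other side, or contains at most $r_G$ elements of $\mathcal U$.
3. In some initial groups $G$, a *unit* of $b_G+\delta-1$ coordinates, with $1\le b_G\le r_G$. For the other groups, $b_G=0$. Each unit either lies in $\mathcal U$ and inside a single final group, or lies outside the data groups. The units of $\mathcal C_i$ of the second kind have fewer than $d_i$ symbols in total.

The families $\mathcal S_{ij}$ and $\mathcal S_{i0}$ are defined as in Section III.

**Theorem IV.1.** *Suppose that a layout satisfies (3) for all $i$ and $J$. For every prime power $q\ge N^D$, there are linear codes of the given types over $\mathbb F_q$ and a linear conversion with unchanged set $\mathcal U$ and*
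$$\rho_r=\sum_G(r_G-b_G)+\sum_ie_i.$$

*Proof.* Assign elements $\alpha_p\in\mathbb F_q$ to all coordinates $p$, equal for identified coordinates and distinct otherwise. Let $L_i$ and $L'_j$ be the spaces defined by the local equations
$$\sum_{p\in G}\alpha_p^s\,x_p=0\qquad(0\le s\le\delta-2),$$
where $G$ runs over the groups of the code in question. Write $M[E]$ for the subspace of vectors of $M$ supported in $E$. Then $\dim L_i=k_i+h_i$ and $\dim L_i[E]=\operatorname{ex}(E)$, and likewise for $L'_j$.

For $0\le j\le t_2$, let $V_{ij}$ be the subspace of $L_i$ supported on the units in $\mathcal S_{ij}$, and put $V_i=\bigoplus_jV_{ij}$. For $j\ge1$, each unit in $\mathcal S_{ij}$ lies in one final group. Hence $V_{ij}$, extended by zeros, is also a subspace of $L'_j$. Every use of Lemma II.3 below involves at most $N^{D-1}+3\le q$ subspaces.

*Step 1: the final distances.* For $j\ge1$, put $c_{ij}=f(\mathcal S_{ij},d'_j)\le\dim V_{ij}$. Lemma II.3 gives $K_{ij}\subseteq V_{ij}$ of codimension $c_{ij}$ with
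$$\dim K_{ij}[E]=(\dim V_{ij}[E]-c_{ij})^+\qquad\text{whenever }|E|<D.$$
In particular, $K_{ij}$ has no nonzero word of weight less than $d'_j$.

*Step 2: the initial distances.* Put $M_i=V_{i0}\oplus\bigoplus_{j\ge1}K_{ij}$ and $c_i=h_i-\sum_{j\ge1}c_{ij}$. By (3) with $J=\emptyset$, we have $c_i\ge0$. Let $|E|<d_i$, and let $J=\{j\ge1:K_{ij}[E]\ne0\}$. By (3),
$$\dim M_i[E]=\dim V_{i0}[E]+\sum_{j\in J}(\dim V_{ij}[E]-c_{ij})\le c_i.$$
Lemma II.3 therefore gives $K_i\subseteq M_i$ with no nonzero word of weight less than $d_i$ and with
$$\dim K_i=(\dim M_i-c_i)^+=(\dim V_i-h_i)^+.$$
By the last condition of Definition IV.1, $K_i\cap V_{i0}=0$.

*Step 3: the codes.* Let $Z_i$ be the set of coordinates of $\mathcal C_i$ outside its data groups. Then $\dim L_i[Z_i]\ge h_i$ and $K_i\cap L_i[Z_i]=0$. Apply Lemma II.3 to $K_i\subseteq L_i$, with the subspaces $V_i$, $L_i[Z_i]$ and $L_i[E]$ for $|E|<d_i$. We obtain $\mathcal C_i\supseteq K_i$ of codimension $h_i$ with
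$$\mathcal C_i\cap V_i=K_i,\qquad\mathcal C_i+L_i[Z_i]=L_i.$$
Its distance is at least $d_i$ because the type is feasible.

The space $\bigoplus_iK_{ij}\subseteq L'_j$ is supported in the data groups, so its dimension is at most $k'_j$. Its summands have disjoint supports, so it has no nonzero word of weight less than $d'_j$. In the same way, it extends to a code $\mathcal C'_j$ of the required type with $\mathcal C'_j+L'_j[Z'_j]=L'_j$.

*Step 4: the conversion.* Let $\pi$ and $\pi'$ be restriction to $\mathcal U$ on $\prod_i\mathcal C_i$ and on $\prod_j\mathcal C'_j$. By Step 3 and condition 2, they have the same image $\Lambda$, namely the vectors that satisfy the local equations of the inherited groups.

The map $\pi$ is injective on $K=\bigoplus_iK_i$. Define $\phi$ on $K$ by restricting to $\mathcal U$ and extending by zeros. The result lies in $\prod_j\bigoplus_iK_{ij}\subseteq\prod_j\mathcal C'_j$. Choose a space $Q$ such that $\pi$ maps $K\oplus Q$ isomorphically onto $\Lambda$. Define $\phi$ on $Q$ as any linear lift of $\pi$ through $\pi'$, and on $\ker\pi$ as any isomorphism onto $\ker\pi'$. Then $\phi$ is a linear bijection and $\pi'\phi=\pi$.

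Read the complement of each unit in its group, $r_G$ symbols of every other initial group, and all ungrouped initial symbols. The words of $L_i$ vanishing on the read set form $V_i$. Hence the tuples of initial codewords vanishing there form $K$. Since $\phi(K)$ vanishes on the written coordinates, the written symbols are linear functions of the read ones. ∎

**Theorem IV.2.** *In the optimal setting, the least write cost is $m\sum_j\ell'_j$. The least read cost of a write-optimal conversion is*
$$\min\sum_G(r-b_G).$$
*The minimum is over all plans $(a_{ij})$ and all numbers $b_G\in\{0,\dots,r\}$ satisfying (3) for all $i$ and $J$. Here the groups of $\mathcal C_i$ are divided into classes $0,1,\dots,t_2$ of sizes $\ell_i,a_{i1},\dots,a_{it_2}$, and $\mathcal S_{ij}$ has a unit of dimension $b_G$ for each group $G$ of class $j$ with $b_G>0$.*

*The lower bounds hold over every alphabet. Linear codes attain them over every $\mathbb F_q$ with $q\ge N^D$.*

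*Proof.* If $\rho_w=m\sum_j\ell'_j$, Theorem III.3 provides a plan and the classes. The bound on $\rho_r$ then follows from (2) and Theorem III.1.

Conversely, take a plan and numbers $b_G$ satisfying (3), and note that $b_G\equiv0$ is always allowed. Let $\mathcal C'_j$ inherit the groups of class $j$. Class $0$ has $\ell_im<d_i$ symbols, so this is a layout, and Theorem IV.1 applies. ∎

## V. The Read–Write Trade-off for Arbitrary Distances and Localities

In this section the types are arbitrary and the conversion is unrestricted. Let $\Delta$ be the sum of $h+e+d$ over all initial and final codes. The constants in $O(\cdot)$ depend only on $\delta$, the localities, $t_1$ and $t_2$. For integers $B\ge0$, define
$$\Phi(B,d)=\max_{p\in\mathbb Z_{\ge0}}\min\{pB,\ d-1-p(\delta-1)\}.$$
This function is nondecreasing in both arguments, and $\Phi(B,d)\le(d-1)B/(B+\delta-1)$. Counting the number $p$ of units used gives two facts. If all units in $\mathcal S$ have dimension at most $B$, then $f(\mathcal S,d)\le\Phi(B,d)$. If at least $d-1$ of them have dimension at least $B$, then $f(\mathcal S,d)\ge\Phi(B,d)$.

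An integer matrix $\mathbf B=(B_{ij})$ with $0\le B_{ij}\le r_i$ is *admissible* if
$$\Phi(B_{ij},\max\{d_i,d'_j\})+\sum_{j'\ne j}\Phi(B_{ij'},d'_{j'})\le h_i\qquad\text{for all }i,j.\tag{4}$$

A *packing* for $\mathcal C'_j$ is a nonempty multiset $P$ of pairs $(i,b)$ with
$$1\le b\le B_{ij},\qquad b+\delta-1\le r_i,\qquad\sum_{(i,b)\in P}(b+\delta-1)\le r'_j.$$
It describes a final group that collects units from several initial groups. Let $n_i(P)$ be the number of its pairs with first entry $i$, and let $\beta(P)$ be the sum of the second entries.

Let $\Pi(\mathbf B)$ be the polytope of nonnegative vectors $(x_{ij},y_{jP})$ such that $x_{ij}=0$ unless $r_i=r'_j$, and
$$\sum_ix_{ij}+\sum_Py_{jP}\le g'_j\quad(j\in[t_2]),\qquad\sum_jx_{ij}+\sum_{j,P}n_i(P)\,y_{jP}\le g_i\quad(i\in[t_1]).\tag{5}$$
For a point of this polytope, put
$$\bar\rho_r=k-\sum_{i,j}B_{ij}x_{ij}-\sum_{j,P}\beta(P)\,y_{jP},\qquad\bar\rho_w=(\delta-1)\Big(\sum_jg'_j-\sum_{i,j}x_{ij}\Big).$$
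The number of admissible matrices and the number of variables are both $O(1)$.

**Theorem V.1.** *Fix the types of all codes.*

*(a) For every generalized convertible code with these types, over any alphabet, there are an admissible $\mathbf B$ and a point of $\Pi(\mathbf B)$ with*
$$\rho_r\ge\bar\rho_r-O(\Delta),\qquad\rho_w\ge\bar\rho_w-O(\Delta).$$

*(b) For every admissible $\mathbf B$, every point of $\Pi(\mathbf B)$ and every prime power $q\ge N^D$, there is a linear generalized convertible code over $\mathbb F_q$ with these types and*
$$\rho_r\le\bar\rho_r+O(\Delta),\qquad\rho_w\le\bar\rho_w+O(\Delta).$$

*Proof of (a).* We modify the conversion, at cost $O(\Delta)$, until its structure is visible. To *release* an unchanged symbol is to read it and count it as written. This leaves a valid conversion and raises each cost by at most $1$. First release every unchanged symbol that is ungrouped on either side. Let $m_0$ be the largest group size.

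*Step 1: pairing the heavy groups.* Call $T\subseteq\mathcal U$ *dependent* if one of its symbols is a function of the others. Call it an *initial anomaly* if it is dependent, $|T|\le m_0$, and $|T\cap G|\le r_G$ for every initial group $G$. Define *final anomalies* in the same way with final groups.

A family of $z$ pairwise disjoint initial anomalies has a subfamily of size at least $z/m_0^2$ in which no two members meet the same initial group. Enlarge the union of this subfamily to a set containing exactly $r_G$ symbols of each initial group and all ungrouped initial symbols. This set has $k+\sum_ih_i$ elements and determines the initial codewords. It still does so after a suitable symbol is deleted from each member of the subfamily. Hence $z\le m_0^2\sum_ih_i$. The same argument applies to final anomalies, since $\phi$ is bijective.

Release all symbols in a maximal family of pairwise disjoint anomalies of either kind. This costs $O(\Delta)$, and no anomaly remains.

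Call an initial or final group $G$ *heavy* if $|G\cap\mathcal U|>r_G$. Let $G$ be a heavy initial group, and let $T\subseteq G\cap\mathcal U$ have $r_G+1$ elements. Then $T$ is dependent. It is not a final anomaly, so it has a subset $T'$ of size $r_{G'}+1$ inside some final group $G'$. The set $T'$ is dependent, lies in $G$, and is not an initial anomaly, so $|T'|>r_G$. Hence $T=T'\subseteq G'$ and $r_G=r_{G'}$.

This holds for every such $T$, and $|T|\ge2$, so all of $G\cap\mathcal U$ lies in one final group. By symmetry, the heavy groups form *twin pairs* $(G,G')$ with $r_G=r_{G'}$ and $G\cap\mathcal U=G'\cap\mathcal U$.

*Step 2: removing scattered units.* Call a unit *bad* unless it lies in $\mathcal U$ and inside a single final group. In each bad unit choose a set $T$ of $\delta$ symbols. If the unit has an unchanged symbol, in a final group $G'(T)$ say, choose $T$ to contain that symbol and a symbol not in $G'(T)$. Otherwise choose $T$ arbitrarily.

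Each $G'(T)$ meets at most $m_0$ of the chosen sets. By Turán's theorem, we can keep at least a fraction $1/(2m_0+1)$ of the sets so that no $G'(T)$ of a kept set meets another kept set.

Erase the kept sets from the initial codewords. They are unread, so all written symbols remain known. Each $G'(T)$ misses at most $\delta-1$ symbols and can be repaired. The initial group containing $T$ then misses at most $\delta-1$ symbols and can be repaired as well. Now every unchanged symbol is known, so the final codewords, and hence the initial ones, are determined.

Each kept set contributes $1$ to the excess. By Lemma II.1, at most $\sum_ih_i$ sets were kept, so there are $O(\Delta)$ bad units. Read all their symbols.

*Step 3: the matrix $\mathbf B$.* Let $B_{ij}$ be the largest $B\ge1$ such that at least $D$ units in $\mathcal S_{ij}$ have dimension at least $B$. Put $B_{ij}=0$ if there is no such $B$. Theorem III.1 with $J=\emptyset$ and with $J=\{j\}$ gives (4). Fewer than $D$ units in $\mathcal S_{ij}$ have dimension above $B_{ij}$. Read all their symbols too.

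*Step 4: counting.* Let $x_{ij}$ be the number of twin pairs between $\mathcal C_i$ and $\mathcal C'_j$. A unit in a heavy final group belongs to the twin of that group.

A unit in a non-heavy final group comes from a non-heavy initial group. The units in such a final group therefore form a packing, if there are any. Let $y_{jP}$ count the non-heavy groups of $\mathcal C'_j$ with packing $P$. Then (5) holds, and
$$\sum_Gb_G\le\sum_{i,j}B_{ij}x_{ij}+\sum_{j,P}\beta(P)y_{jP}.$$
Since $\sum_ig_ir_i\ge k-\Delta$, inequality (2) gives the read bound. Every non-heavy final group has at least $\delta-1$ written symbols, which gives the write bound.

*Proof of (b).* In each code choose $\min\{g,\lfloor k/r\rfloor\}$ data groups, where $g,k,r$ are the parameters of that code. This is $g-O(\Delta)$ groups, and their localities sum to the dimension of the code minus $O(\Delta)$. Round $x$ and $y$ down, and decrease them by $O(\Delta)$ in total, so that (5) holds with the numbers of data groups on the right.

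Let $\mathcal C'_j$ inherit $x_{ij}$ groups of $\mathcal C_i$, each with a unit of dimension $B_{ij}$ if $B_{ij}>0$. For each packing $P$, use $y_{jP}$ further data groups of $\mathcal C'_j$. In each of them place, for every $(i,b)\in P$, a unit of dimension $b$ from a fresh data group of $\mathcal C_i$.

Then identify further coordinates of non-inherited initial and final data groups, keeping at most $r_G$ in each group $G$, until one side is full. This gives a layout with
$$|\mathcal U|\ge k+(\delta-1)\sum_{i,j}x_{ij}-O(\Delta).$$

Here $\mathcal S_{i0}$ is empty and the units in $\mathcal S_{ij}$ have dimension at most $B_{ij}$. For $J\ne\emptyset$, inequality (3) follows from (4) for the index $j\in J$ with the largest $B_{ij}$. For $J=\emptyset$, any index will do. Theorem IV.1 now gives the read bound. The write bound follows from $\sum_jn'_j=k+\sum_jh'_j+(\delta-1)\sum_jg'_j$. ∎

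For splits, the linear program reduces to a minimization in one variable. We write $B_j$ for $B_{1j}$.

**Corollary V.1.** *Let $t_1=1$, and let all codes have locality $r$. The least access cost is*
$$k+(\delta-1)\sum_jg'_j-\max_{\mathbf B}\ \min_{\mu\ge0}\Big\{\mu g_1+\sum_jg'_j\,\gamma(B_j,\mu)\Big\}+O(\Delta),$$
*where $\mathbf B$ runs over the admissible vectors and*
$$\gamma(B,\mu)=\max\Big\{0,\ \ B+\delta-1-\mu,\ \ \max_{u\in\mathbb Z_{\ge1}}\big(\min\{uB,\ r-u(\delta-1)\}-u\mu\big)\Big\}.$$

*Proof.* Minimize $\bar\rho_r+\bar\rho_w$ by linear programming duality, with multiplier $\mu$ for the constraint of the initial code. A packing with $u$ pairs has $\beta(P)\le v:=\min\{uB,r-u(\delta-1)\}$, and equality is attainable if $v\ge u$. If $0<v<u$, the value $v$ is attained with only $v$ pairs. If $v\le0$, the term is at most $0$. So the inner maximum accounts exactly for the packings. ∎

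**Corollary V.2.** *In the optimal setting with $r\ge2$, split a code with parameters $(a,\ell)$ into $t\ge2$ codes with parameters $(a/t,\ell')$ and distance $d'$. Suppose that*
$$\ell(\delta-1)\ge t(r-1)(d'-1).$$
*Then some write-optimal conversion has $\rho_r=k/r+\ell r$, and every conversion has $\rho_r\ge k/r-O(\Delta)$.*

*Proof.* The initial distance $d=\ell m+\delta$ exceeds $d'$. For $B_1=\dots=B_t=r-1$, the left side of (4) is at most
$$\frac{(r-1)\big(\ell m+\delta-1+(t-1)(d'-1)\big)}{m-1}\le\frac{\ell\big((r-1)m+\delta-1\big)}{m-1}=\ell r.$$
In Theorem IV.2 take $b_G=0$ on class $0$ and $b_G=r-1$ elsewhere. Then (3) holds as in the proof of Theorem V.1(b), and $\rho_r=a+\ell r$.

For the lower bound, apply Theorem V.1(a). If every $B_j\le r-1$, then $\bar\rho_r\ge k-(r-1)g_1=k/r-O(\Delta)$. Suppose instead that some $B_j=r$. Since $\Phi(r,d)=\ell r$ and $\Phi(1,d')>0$, condition (4) forces all other entries to vanish. Then $\bar\rho_r\ge k-rg'_j\ge k/2-O(\Delta)$. ∎

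Thus one symbol per repair group suffices, whereas an MDS split reads at least $(1-1/t)k$ symbols. The next example shows that stability can also be the wrong choice.

**Example V.1.** Let $r=8$ and $\delta=2$. Split an optimal LRC with parameters $(a,6)$ into two with parameters $(a/2,7)$, and let $a\to\infty$. Then $k=8a$, $h_1=48$, $d_1=56$ and $d'_1=d'_2=65$. We have
$$\Phi(1,65)=32,\qquad\Phi(3,65)=48,\qquad\Phi(4,65)=51.$$
So $\mathbf B$ is admissible exactly when one entry is $0$ and the other is at most $3$.

Since $\gamma(3,1)=4$ and $\gamma(0,1)=0$, Corollary V.1 with $\mu=1$ gives $\rho\ge9a-3a-O(1)$. This bound is attained by packing two units of dimension $3$ into each data group of the first final code. That conversion reads five symbols of each initial data group and rewrites all local parities. Hence the least access cost is $3k/4+O(1)$.

A write-optimal conversion has $\rho_w=O(1)$. In Theorem V.1(a) this forces $\sum_jx_{1j}\ge a-O(1)$, and so $\sum y_{jP}=O(1)$. Therefore its read cost is at least $8a-3a/2-O(1)=13k/16-O(1)$.

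## VI. Construction of Access-Optimal Generalized Convertible Codes with Equal Distances

When the distance is preserved, both costs can be minimized simultaneously. The construction applies the MDS conversion procedure of [4] to the groups of rescaled Tamo–Barg codes [18].

**Theorem VI.1.** *In the optimal setting, suppose that all $\ell_i$ and $\ell'_j$ equal $\ell$. Put*
$$\sigma=\max_{\text{plans}}\ \sum_i\Big(\max_ja_{ij}-\ell\Big)^+.$$
*Every generalized convertible code, over any alphabet, satisfies*
$$\rho_w\ge t_2\ell m,\qquad\rho_r\ge k-r\sigma.$$
*Explicit linear codes attain both bounds over every $\mathbb F_q$ such that $m\mid q-1$ and $q$ exceeds the length of each code.*

*Proof.* The write bound is Theorem III.3. With the real numbers $a_{ij}$ of that theorem, Theorem III.2 gives
$$|\mathcal R_i|\ge k_i-r\Big(\max_ja_{ij}-\ell\Big)^+.$$
The function $\sum_i(\max_ja_{ij}-\ell)^+$ is convex and nondecreasing. Increase the entries until the row and column sums are exactly $a_i$ and $a'_j$. The vertices of this transportation polytope are plans, so the function is at most $\sigma$. This proves the read bound.

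For the construction, let $T$ be a set of $a+\ell$ nonzero $m$-th powers in $\mathbb F_q$. The code $\mathcal C(T)$ has one group $\{x:x^m=\tau\}$ for each $\tau\in T$. On this group, a codeword lists the values of a polynomial $z_\tau$ of degree less than $r$. These polynomials are subject to
$$\sum_{\tau\in T}\tau^sz_\tau=0\qquad(0\le s<\ell).\tag{6}$$
Any $a$ of the polynomials can be chosen freely and determine the rest. So $\mathcal C(T)$ has dimension $ar$ and $(r,\delta)$-locality.

By Reed–Solomon duality, there are nonzero constants $v_\tau$ such that the solutions of (6) are
$$z_\tau(x)=v_\tau\sum_{u<r}x^uf_u(\tau),\qquad\deg f_u<a.$$
Up to scaling of coordinates, a nonzero codeword therefore lists the values of a nonzero polynomial $\sum_{u<r}x^uf_u(x^m)$ of degree at most $(a-1)m+r-1$. Its weight is at least $\ell m+\delta$, so $\mathcal C(T)$ is optimal.

Take a plan attaining $\sigma$, and form the bipartite multigraph with $a_{ij}$ edges between $i$ and $j$. There are $(q-1)/m\ge\max_{i,j}\{a_i,a'_j\}+\ell$ nonzero $m$-th powers. Reserve a set $T_0$ of $\ell$ of them. By König's edge-coloring theorem, the others can label the edges so that the labels at each vertex are distinct.

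The code at a vertex is $\mathcal C(T)$, where $T$ consists of $T_0$ and the labels at that vertex. Each edge is a group that stays unchanged. This defines a linear bijection $\phi$ with $\rho_w=t_2\ell m$.

By (6), the written groups of $\mathcal C'_j$ are determined by the partial sums
$$\sum_{\tau\text{ on edges between }i\text{ and }j}\tau^sz_\tau\qquad(0\le s<\ell,\ i\in[t_1]).$$
Fix $i$, and let $j^*$ maximize $a_{ij}$. If $a_{ij^*}\le\ell$, read $r$ symbols from each unchanged group of $\mathcal C_i$. Otherwise read $r$ symbols from every group of $\mathcal C_i$ that does not pass to $\mathcal C'_{j^*}$, including those indexed by $T_0$. This gives the partial sums for $j\ne j^*$ directly, and (6) gives those for $j^*$. In both cases $|\mathcal R_i|=k_i-r(a_{ij^*}-\ell)^+$. ∎

**Corollary VI.1.** *Under the hypotheses of Theorem VI.1, the least access cost is $k-r\sigma+t_2\ell m$. In the split regime,*
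$$\sigma=\Big(\max_ja'_j-\ell\Big)^+.$$
*If all $a_i$ equal $a$ and all $a'_j$ equal $a'=pa+s$ with $0\le s<a$, then*
$$\sigma=pt_2(a-\ell)^++(t_1-pt_2)(s-\ell)^+.$$

*Proof.* A split has only one plan. In the second case, assign each row with a positive contribution to a column containing its maximum. If a column receives $u$ rows, they contribute at most $\min\{ua,a'\}-u\ell$. This is at most $\min\{u,p\}(a-\ell)^+$, plus $(s-\ell)^+$ if $u>p$. There are $t_1$ rows in all, and $(a-\ell)^+\ge(s-\ell)^+$, so the stated value is an upper bound.

To attain it, give each final code $p$ whole initial codes. There remain $t_1-pt_2=t_2s/a<t_2$ initial codes. Let each of them send $s$ groups to a different final code, and complete the plan arbitrarily. ∎

**Remark VI.1.** The last formula is the MDS formula of [4], with groups in place of symbols. For $t_2=1$, Theorem VI.1 gives the merge costs known from [6], [7]. Corollary V.2 and Example V.1 show that the analogy with MDS codes breaks down when the distance changes, in either direction.

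## VII. Conclusion

We determined the read–write trade-off for converting LRCs with disjoint groups, for any numbers of initial and final codes, up to an additive term $O(\Delta)$. For optimal LRCs with $r\mid k$, we found the exact cost of write-optimal conversions, and the exact cost of all conversions when the distance is preserved. In these senses, the results answer the splitting problem posed in [7].

Three questions remain. The term $O(\Delta)$ is not determined for unrestricted conversions between codes of different distances. The construction of Section IV uses a field of size $N^D$, and we do not know whether linear size suffices outside Section VI. Finally, Theorem V.1 assumes a common local distance $\delta$, and conversions that change $\delta$ are not covered.
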